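# A short proof of the critical point asymptotics for Gaussian random waves of any Sobolev regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enciso, Peralta-Salas and Romaniega found five growth regimes for the expected number of critical points of a planar random wave with Bessel weights $l^{-s}$. We give a short proof of their theorem. Parseval's identity and a telescoping sum replace their stationary phase analysis, and a single computation covers the whole range $\frac12\le s\le\frac52$. We also obtain a closed formula for the leading constant when $s<\frac12$, and we correct two endpoint regularity claims in the original statement.

## 1. Introduction

Fix $s\in\mathbb R$ and let $\xi_l,\eta_l$ be independent standard Gaussians. In polar coordinates put

$$u(r,\theta)=\sum_{l\ge1}l^{-s}J_l(r)\,(\xi_l\cos l\theta+\eta_l\sin l\theta).$$

Up to a factor 2, this is the random wave of [EPR]. Since $|J_l(r)|\le (r/2)^l/l!$, the series almost surely converges locally uniformly. Each term solves $\Delta u+u=0$, so all derivatives converge as well. Let $N(R)$ be the number of critical points of $u$ in the disk of radius $R$ about the origin.

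### Previous results

Longuet-Higgins [LH] expressed the density of critical points of a stationary planar Gaussian field by elliptic integrals. For the stationary random wave, which corresponds to $s=0$, the expected count is $R^2/(2\sqrt3)$; see [BCW].

The asymptotics for all $s$ are due to Enciso, Peralta-Salas and Romaniega [EPR, Theorem 1.1], and theirs is the only proof I know. It estimates the series $\sum_l l^{-2s}J_{l+m}J_{l+m'}$ in three frequency ranges, using stationary phase, exponential sum estimates and a separate analysis of the degenerate phase at $l\approx r$. It then evaluates the Kac–Rice integral in seven cases.

### The theorem

Define

$$b_a=\max(0,1-2^{1-a}),\qquad c_a=\int_0^{\pi/2}(\cos\phi)^{-a}\,d\phi=\frac{\sqrt\pi\,\Gamma(\frac{1-a}2)}{2\,\Gamma(1-\frac a2)}\quad(a<1),$$

where the restriction $a<1$ applies only to $c_a$. Note that $c_{a-2}=\frac{1-a}{2-a}c_a$. Define also

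$$\mu(s)=\frac1\pi\int_0^\pi\frac{\sqrt{1-b_{2s}^2}\;dr}{(1+b_{2s}\sin2r)\sqrt{1-b_{2s-2}\sin2r}},$$

$$F(z)=\frac2\pi\int_0^{\pi/2}\cos\Big(\tfrac13\arcsin(\sqrt z\sin t)\Big)\,dt\qquad(0\le z\le1).$$

**Theorem.**

**(i)** *As $R\to\infty$,*

$$\mathbb EN(R)\sim\begin{cases}
\kappa(s)\,R^2,& s<\frac32,\\[1mm]
\dfrac1\pi\,\dfrac{R^2}{\sqrt{\log R}},& s=\frac32,\\[3mm]
\kappa(s)\,R^{7/2-s},&\frac32<s<\frac52,\\[1mm]
\dfrac{2\mu(5/2)}{\pi\sqrt{\zeta(3)}}\,R\sqrt{\log R},& s=\frac52,\\[3mm]
\kappa(s)\,R,& s>\frac52.
\end{cases}$$

*All the constants are positive, and*

$$\kappa(s)=\begin{cases}
\dfrac{\sqrt{1-s}}{\sqrt3\,(2-s)}\;F\Big(\dfrac{s^2(3-2s)}{4(1-s)^3}\Big),& s<\frac12,\\[3mm]
\dfrac1\pi\sqrt{\dfrac{3-2s}{4-2s}},&\frac12\le s<\frac32,\\[3mm]
\dfrac{4\mu(s)}{\pi(7-2s)}\sqrt{\dfrac{c_{2s-4}}{\zeta(2s-2)}},&\frac32<s<\frac52,\\[3mm]
\dfrac1\pi\displaystyle\int_0^\pi\rho_\infty(s,r)\,dr,& s>\frac52,
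\end{cases}$$

*where $\rho_\infty$ is the explicit Gaussian integral (13).*

**(ii)** *The function $\kappa$ is $C^\infty$ on $\mathbb R\setminus\{\frac12,\frac32,\frac52\}$ and continuous at $\frac12$. It is strictly increasing on $(-\infty,0)$ and strictly decreasing on $(0,\frac32)$. It tends to $0$ as $s\to-\infty$ and as $s\uparrow\frac32$. Moreover, as $\varepsilon\downarrow0$,*

$$\kappa(\tfrac12-\varepsilon)-\kappa(\tfrac12)\sim\frac{\sqrt6}{12\pi}\,\varepsilon\log\frac1\varepsilon,\qquad \kappa(\tfrac32-\varepsilon)\sim\frac{\sqrt{2\varepsilon}}\pi.\tag{1}$$

**Two corrections.** The statement in [EPR] says that $\kappa$ is "only Lipschitz" at $\frac12$, and that it is $C^\infty$ on $(\frac12,\frac32]$, endpoint included. By (1), $\kappa$ does fail to be differentiable at $\frac12$, but it is not Lipschitz there either, and it is not smooth up to $\frac32$. These two clauses are therefore replaced by (1). Every other assertion of [EPR, Theorem 1.1] is contained in the theorem above.

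### What is new

The growth laws are those of [EPR]. What is new is the proof, the formula for $\kappa$ when $s<\frac12$, and the corrections. There are three simplifications.

1. The Helmholtz equation eliminates $u_{rr}$, so all covariances come from one family of $2\times2$ matrices. Their asymptotics need no large-order expansion of Bessel functions.
2. For $\frac12\le s\le\frac52$, the Hessian determinant is asymptotically a product of two independent Gaussians. This gives five of the original seven cases at once.
3. For $s<\frac12$, the constant is a product of two positive factors that both peak at $s=0$.

Apart from the Kac–Rice formula, stated in Section 3, we use three textbook facts [DLMF, §§10.6, 10.12, 10.17]. Write $v_l=(J_l(r),J_l'(r))^\top$, so that $v_{-l}=(-1)^lv_l$. The first two facts are

$$e^{ir\sin\phi}=\sum_{l\in\mathbb Z}J_l(r)e^{il\phi},\qquad J_{l\pm1}=\frac lrJ_l\mp J_l'.\tag{2}$$

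The third is that, for each fixed $l$, as $r\to\infty$,

$$\sqrt{\pi r/2}\;v_l=e_l+o(1),\qquad e_l=(\cos\omega_l,-\sin\omega_l)^\top,\quad \omega_l=r-\tfrac{l\pi}2-\tfrac\pi4.\tag{3}$$

## 2. The Bessel sums

Put $P_l=v_lv_l^\top$ and

$$G_a(r)=\pi r\sum_{l\ge1}l^{-a}P_l .$$

For $y\in\mathbb R^2$, (2) shows that the numbers $y\cdot v_l$ are the Fourier coefficients of

$$\Psi(\phi)=(y_1+iy_2\sin\phi)\,e^{ir\sin\phi}.$$

Parseval's identity gives $\sum_{\mathbb Z}J_l^2=1$ and $\sum_{\mathbb Z}|v_l|^2=\frac32$. Also, $G_a(r)$ is positive definite for $r>0$, because $\Psi$ is nonconstant when $y\ne0$.

**Lemma 1.** *As $r\to\infty$, we have $G_a=n_a\,(M_a+o(1))$, where*

$$n_a=\begin{cases}c_a\,r^{1-a},&a<1,\\ \log r,&a=1,\\ \zeta(a),&a>1,\end{cases}\qquad
M_a=\begin{cases}\operatorname{diag}\big(1,\frac1{2-a}\big),&a\le1,\\[2mm]
I-b_a\begin{pmatrix}\sin2r&\cos2r\\ \cos2r&-\sin2r\end{pmatrix},&a\ge1.\end{cases}$$

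*Proof.* **A uniform bound.** Consider the classical Turán expression (see [BP] for its history), written in two ways by means of (2):

$$T_l=J_l^2-J_{l-1}J_{l+1}=|v_l|^2-\frac{l^2}{r^2}J_l^2 .$$

Since $J_{l-1}+J_{l+1}=\frac{2l}rJ_l$,

$$T_l-T_{l+1}=J_l(J_l+J_{l+2})-J_{l+1}(J_{l-1}+J_{l+1})=\frac2rJ_lJ_{l+1}.\tag{4}$$

Summing from $l$ to $\infty$ and using Cauchy–Schwarz gives $T_l\le2/r$. Hence

$$|v_l|^2\le\frac43T_l\le\frac8{3r}\qquad(0\le l\le r/2).\tag{5}$$

**Case $a>1$.** By Parseval, the terms with $l>r/2$ contribute $O(r^{1-a})$ to $G_a$. For the remaining terms, (3), (5) and dominated convergence give

$$G_a=2\sum_{l\ge1}l^{-a}e_le_l^\top+o(1).\tag{6}$$

This is the claim, because

$$2e_le_l^\top=I+(-1)^l\begin{pmatrix}\sin2r&\cos2r\\ \cos2r&-\sin2r\end{pmatrix},\qquad\sum_{l\ge1}(-1)^ll^{-a}=-b_a\zeta(a).$$

**Case $a=1$.** Let $1\le l\le r/2$. By (4) and (5), $|v_l|^2=T_0+O(l/r^2)$. By (2),

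$$J_{l+1}=-J_l'+\tfrac lrJ_l,\qquad J_{l+1}'=J_l-\tfrac{l+1}rJ_{l+1}.$$

So $v_{l+1}$ is $v_l$ rotated by a right angle, up to an error $O(lr^{-3/2})$. Therefore, uniformly in $l$,

$$P_l+P_{l+1}=|v_l|^2I+O(l/r^2)=T_0I+O(l/r^2).$$

Multiply by $\pi r/l$ and sum over $l\le r/2$. By (3), $\pi rT_0\to2$, so the right side becomes $(2I+o(1))\log r$.

On the left, extending the sum to all $l\ge1$ costs $O(1)$ by Parseval. The coefficient of $\pi rP_l$ is then $2/l+O(l^{-2})$. So the left side is $2G_1+O(1+\operatorname{tr}G_2)$, which is $2G_1+O(1)$ by the previous case.

**Case $a<1$.** We use the moment argument of Grimmett, Janson and Scudo for quantum walks [GJS]. The resulting arcsine law for the weights $J_l^2$ appears in [K, G].

For each integer $k\ge0$ we have $(\frac1{ir}\partial_\phi)^k\Psi=(\cos\phi)^k\,\Psi+O(1/r)$, uniformly in $\phi$. By Parseval,

$$\sum_{l\in\mathbb Z}h(l/r)\,(y\cdot v_l)^2\longrightarrow\frac1{2\pi}\int_0^{2\pi}h(\cos\phi)\,(y_1^2+y_2^2\sin^2\phi)\,d\phi\tag{7}$$

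for $h(x)=x^k$. Both sides integrate $h$ against positive measures, and the limit measure has compact support. By the method of moments, (7) holds for every continuous $h$ of polynomial growth.

It also holds for $h(x)=|x|^{-a}$, with $h(0)=0$. Indeed, replace this $h$ by the continuous function $\max(|x|,\varepsilon)^{-a}$, where $\varepsilon<\frac12$. The right side changes by $O(\varepsilon^{1-a})$, and by (5) the left side changes by $O(\varepsilon^{1-a}+\varepsilon^{-a}/r)$. Let $r\to\infty$ and then $\varepsilon\to0$.

For this $h$, (7) reads

$$r^{a-1}\,y^\top G_ay\to c_ay_1^2+(c_a-c_{a-2})y_2^2=c_a\Big(y_1^2+\frac{y_2^2}{2-a}\Big).\qquad\square$$

## 3. The Kac–Rice density

We use the following form of the Kac–Rice formula ([AAL, Theorem 2.2]; see also [AW, Chapter 6]). *Let $V:\mathbb R^2\to\mathbb R^2$ be a Gaussian field with $C^1$ paths such that every $V(x)$ is nondegenerate, with density $p_{V(x)}$. Then the expected number of zeros of $V$ in a bounded Borel set $S$ is finite and equals*

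$$\int_S\mathbb E\big[\,|\det DV(x)|\;\big|\;V(x)=0\big]\,p_{V(x)}(0)\,dx.$$

The law of $u$ is rotation invariant, so we compute at $\theta=0$. Put

$$A=G_{2s},\qquad B=G_{2s-2},\qquad C=G_{2s-4}.$$

The vector $\sqrt{\pi r}\,(u,u_r,-u_{\theta\theta})$ depends only on the $\xi_l$, and $\sqrt{\pi r}\,(u_\theta,u_{r\theta})$ depends only on the $\eta_l$. So they are independent. Their covariance matrices are

$$\begin{pmatrix}A_{11}&A_{12}&B_{11}\\A_{12}&A_{22}&B_{12}\\B_{11}&B_{12}&C_{11}\end{pmatrix}\qquad\text{and}\qquad B.\tag{8}$$

In particular, $\nabla u$ is nondegenerate for $r>0$. It is also nondegenerate at the origin, where it equals $\frac12(\xi_1,\eta_1)$.

Let $(X,Y,Z)$ have the law of $\sqrt{\pi r}\,(u,-u_{\theta\theta},u_{r\theta})$ conditioned on $u_r=u_\theta=0$. By Gaussian regression it is a centered Gaussian vector, $Z$ is independent of $(X,Y)$, and

$$\mathbb EX^2=\frac{\det A}{A_{22}},\quad \mathbb EXY=B_{11}-\frac{A_{12}B_{12}}{A_{22}},\quad \mathbb EY^2=C_{11}-\frac{B_{12}^2}{A_{22}},\quad \mathbb EZ^2=\frac{\det B}{B_{11}}.\tag{9}$$

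At a critical point, $\det\nabla^2u=r^{-2}(u_{rr}u_{\theta\theta}-u_{r\theta}^2)$, and the Helmholtz equation gives $u_{rr}=-u-r^{-2}u_{\theta\theta}$. The density of $\nabla u=(u_r,u_\theta/r)$ at zero is $r^2/(2\sqrt{A_{22}B_{11}})$. Integrating against $2\pi r\,dr$, we obtain

$$\mathbb EN(R)=\int_0^R\rho(r)\,dr,\qquad \rho(r)=\frac{\mathbb E\,|XY-r^{-2}Y^2-Z^2|}{\sqrt{A_{22}B_{11}}}.\tag{10}$$

In each case we shall find $\rho(r)\sim r^k(\log r)^j\,\Pi(r)$, where $k\ge0$ and $\Pi$ is positive, continuous and $\pi$-periodic. Across one period, $r^k(\log r)^j$ varies by a factor $1+o(1)$. So $\Pi$ can be replaced by its mean, and

$$\mathbb EN(R)\sim\frac{R^{k+1}(\log R)^j}{k+1}\cdot\frac1\pi\int_0^\pi\Pi(r)\,dr.\tag{11}$$

## 4. Proof of part (i)

Write $\alpha=n_{2s}$, $\beta=n_{2s-2}$ and $\gamma=n_{2s-4}$ for the sizes of $A$, $B$ and $C$. Since $0\le b_a<1$, each $M_a$ is bounded and positive definite, uniformly in $r$.

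### 4.1. The range $\frac12\le s\le\frac52$

Up to constant factors, the sizes are as follows.

| $s$ | $\alpha$ | $\beta$ | $\gamma$ |
|---|---|---|---|
| $\frac12$ | $\log r$ | $r^2$ | $r^4$ |
| $(\frac12,\frac32)$ | $1$ | $r^{3-2s}$ | $r^{5-2s}$ |
| $\frac32$ | $1$ | $\log r$ | $r^2$ |
| $(\frac32,\frac52)$ | $1$ | $1$ | $r^{5-2s}$ |
| $\frac52$ | $1$ | $1$ | $\log r$ |

In every row, $\beta=o(\sqrt{\alpha\gamma})$ and $\gamma=O(r^2\beta)$. Lemma 1 and (9) therefore give

$$\mathbb EX^2\asymp\alpha,\qquad \mathbb EY^2\sim\gamma,\qquad |\mathbb EXY|+r^{-2}\,\mathbb EY^2+\mathbb EZ^2=O(\beta)=o(\sqrt{\alpha\gamma}).$$

Thus the correlation of $X$ and $Y$ tends to zero, so $\mathbb E|XY|\sim\frac2\pi\sqrt{\mathbb EX^2\,\mathbb EY^2}$. The other two terms in (10) are negligible. Hence

$$\rho(r)\sim\frac2\pi\,\frac{\sqrt{\gamma\det A}}{A_{22}\sqrt{B_{11}}}\sim\frac2\pi\sqrt{\frac\gamma\beta}\;\frac{\sqrt{1-b_{2s}^2}}{(1+b_{2s}\sin2r)\sqrt{1-b_{2s-2}\sin2r}}.\tag{12}$$

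The last fraction has mean $\mu(s)$. For $s\le\frac32$ this mean is $1$, because $b_{2s-2}=0$ and $(1+b\sin2r)^{-1}$ has mean $(1-b^2)^{-1/2}$. Finally,

$$\frac\gamma\beta=\frac{3-2s}{4-2s}\,r^2,\qquad\frac{r^2}{\log r},\qquad\frac{c_{2s-4}}{\zeta(2s-2)}\,r^{5-2s},\qquad\frac{\log r}{\zeta(3)}$$

for $\frac12\le s<\frac32$, $s=\frac32$, $\frac32<s<\frac52$ and $s=\frac52$, respectively. Now (11) gives the stated asymptotics throughout this range.

### 4.2. The range $s>\frac52$

Replace $A,B,C$ by their leading terms $\zeta(a)M_a$, with $a=2s,\,2s-2,\,2s-4$. Let $\Sigma=\Sigma(s,r)$ be the resulting covariance matrix of $(X,Y,Z)$, given by (9). With these values define

$$\rho_\infty(s,r)=\frac1{\sqrt{A_{22}B_{11}}}\int_{\mathbb R^3}|x_1x_2-x_3^2|\;\frac{e^{-x\cdot\Sigma^{-1}x/2}}{\sqrt{(2\pi)^3\det\Sigma}}\,dx.\tag{13}$$

We check that $\Sigma$ is positive definite. The second matrix in (8) has become $\zeta(2s-2)M_{2s-2}$, which is positive definite. By (6), the first has become

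$$2\sum_{l\ge1}l^{-2s}f_lf_l^\top,\qquad f_l=(\cos\omega_l,\,-\sin\omega_l,\,l^2\cos\omega_l)^\top.$$

The $f_l$ span $\mathbb R^3$: the vectors $e_1,e_2$ span $\mathbb R^2$, and $f_l+f_{l+2}=(0,0,-4(l+1)\cos\omega_l)^\top$ is nonzero for $l=1$ or $l=2$. So both matrices are positive definite, and so is the conditional covariance $\Sigma$.

It follows that $\rho_\infty$ is positive. It is $\pi$-periodic in $r$, and differentiation under the integral sign shows that it is $C^\infty$ in $(s,r)$.

For fixed $s$, the leading terms range over a compact set, near which the right side of (13) is a continuous function of $A,B,C$. The true matrices differ from the leading terms by $o(1)$, and $r^{-2}\,\mathbb EY^2\to0$. Therefore $\rho=\rho_\infty+o(1)$, and (11) gives $\mathbb EN(R)\sim\kappa(s)R$.

### 4.3. The range $s<\frac12$

Put $p=1-2s>0$. Then $\beta=\frac p{p+1}r^2\alpha$ and $\gamma=\frac{p+2}{p+3}r^2\beta$. All three matrices $M_a$ are diagonal, so (9) gives

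$$\mathbb EX^2\sim\alpha,\quad\mathbb EXY\sim\beta,\quad\mathbb EY^2\sim\gamma,\quad\mathbb EZ^2\sim\frac\beta{p+3},\quad\sqrt{A_{22}B_{11}}\sim\frac{\sqrt p}{p+1}\,r\alpha.$$

Consequently the covariance matrix of $(X-r^{-2}Y,\;r^{-2}Y,\;r^{-1}Z)$, multiplied by $(p+1)(p+3)/\alpha$, tends to

$$\begin{pmatrix}3&p&0\\p&p(p+2)&0\\0&0&p\end{pmatrix}.$$

Let $(U_1,U_2,U_3)$ be a centered Gaussian vector with this covariance, and put $Q=(U_1U_2-U_3^2)/\sqrt p$. Then (10) gives $\rho(r)\sim r\,\mathbb E|Q|/(p+3)$, so

$$\mathbb EN(R)\sim\frac{\mathbb E|Q|}{4(2-s)}\,R^2.\tag{14}$$

This proves the growth law, with the same constant as in [EPR]. It remains to put the constant in the stated form.

Diagonalizing, $Q$ has the law of $\sum_j\lambda_jg_j^2$, where the $g_j$ are independent standard Gaussians and the $\lambda_j$ are

$$\tfrac12\big(\sqrt p\pm\sqrt{3p+6}\big),\qquad-\sqrt p.$$

These are the roots of $x^3-\sigma x-\tau$ with $\sigma=3(1-s)$ and $\tau=(2-s)\sqrt{1-2s}$. We have

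$$1-\frac{27\tau^2}{4\sigma^3}=\frac{s^2(3-2s)}{4(1-s)^3}\in[0,1).$$

So the formula for $\kappa$ follows from (14) and the next lemma. The lemma evaluates, in a different form, the expectation that Longuet-Higgins [LH] expressed by elliptic integrals.

**Lemma 2.** *If $\sigma,\tau>0$ and $x^3-\sigma x-\tau$ has real roots $\lambda_1,\lambda_2,\lambda_3$, then $Q=\sum_j\lambda_jg_j^2$ satisfies*

$$\mathbb E|Q|=\frac43\sqrt\sigma\,F(z),\qquad z=1-\frac{27\tau^2}{4\sigma^3}.$$

*Proof.* By scaling we may take $\sigma=1$. The roots are $m_1+m_2,\,-m_1,\,-m_2$ with $0<m_1\le m_2$, and by continuity we may assume $m_1<m_2$.

Polar coordinates give $m_1g_2^2+m_2g_3^2=2m\mathcal E$. Here $\mathcal E$ is standard exponential, and $m$ is independent of it with density $\pi^{-1}[(m-m_1)(m_2-m)]^{-1/2}$ on $(m_1,m_2)$. Since $\mathbb EQ=0$, we have $\mathbb E|Q|=2\,\mathbb E\max(-Q,0)$. Integrating out $\mathcal E$ and then $g_1$,

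$$\mathbb E|Q|=4\,\mathbb E\Big[m\,e^{-(m_1+m_2)g_1^2/(2m)}\Big]=4\,\mathbb E\frac{m^{3/2}}{\sqrt{m+m_1+m_2}}=\frac4\pi\int_{m_1}^{m_2}\frac{m^{3/2}\,dm}{\sqrt{m-m^3-\tau}}.$$

Put $w=\tau/m$ and $D=w^2-w^3-\tau^2$. Integrating over the subinterval of $(0,1)$ where $D>0$, we get

$$\mathbb E|Q|=\frac4\pi\int\frac{\tau^2\,dw}{w^2\sqrt D}=\frac2\pi\int\frac{w\,dw}{\sqrt D},\qquad\text{since}\quad\Big(\frac{\sqrt D}w\Big)'=\frac{\tau^2-w^3/2}{w^2\sqrt D}.$$

Now substitute $w=1-\frac43\sin^2(\psi+\frac\pi6)$ with $|\psi|<\frac\pi6$. The triple angle formula gives

$$D=\tfrac4{27}(z-\sin^23\psi),\qquad w\,|dw|=\tfrac89\cos3\psi\,\cos(\psi+\tfrac\pi6)\,d\psi.$$

The range of $\psi$ is symmetric, so only the even part $\frac{\sqrt3}2\cos\psi$ of $\cos(\psi+\frac\pi6)$ contributes. Hence

$$\mathbb E|Q|=\frac4\pi\int\frac{\cos\psi\,\cos3\psi\,d\psi}{\sqrt{z-\sin^23\psi}}=\frac43F(z),$$

where the last step is the substitution $\sin3\psi=\sqrt z\sin t$, $|t|<\frac\pi2$. $\square$

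This completes the proof of (i).

## 5. Proof of part (ii)

Smoothness on $(\frac12,\frac32)$ and $(\frac32,\frac52)$ is clear from the formulas, and on $(\frac52,\infty)$ it follows from Section 4.2. On $[\frac12,\frac32)$ we have $\kappa(s)=\frac1\pi\big(1-\frac1{4-2s}\big)^{1/2}$. This is strictly decreasing and satisfies the second relation in (1).

The function $\cos(\frac13\arcsin x)$ is even and analytic on $(-1,1)$, and it is continuous and decreasing on $[0,1]$. So $F$ is analytic on $[0,1)$ and decreases continuously from $F(0)=1$ to $F(1)=3/\pi$.

For $s<\frac12$ write $\kappa=q\,F(z)$, with $q=\frac{\sqrt{1-s}}{\sqrt3(2-s)}$ and $z=\frac{s^2(3-2s)}{4(1-s)^3}$. Since $z\in[0,1)$, $\kappa$ is smooth there. Moreover,

$$\frac{q'}q=\frac{-s}{2(1-s)(2-s)},\qquad z'=\frac{3s(2-s)}{4(1-s)^4}.$$

So the positive factors $q$ and $F(z)$ both increase on $(-\infty,0)$ and decrease on $(0,\frac12)$, and $q$ does so strictly. As $s\to-\infty$, we have $\kappa\le q\to0$. As $s\uparrow\frac12$, we have $q\to\sqrt6/9$ and $z\to1$, so

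$$\kappa(s)\to\frac{\sqrt6}{3\pi}=\kappa(\tfrac12).$$

This proves continuity at $\frac12$, and hence strict decrease on all of $(0,\frac32)$.

It remains to prove the first relation in (1). For $0<z<1$,

$$F'(z)=-\frac1{3\pi\sqrt z}\int_0^{\pi/2}\sin\Big(\tfrac13\arcsin(\sqrt z\sin t)\Big)\frac{\sin t\,dt}{\sqrt{1-z\sin^2t}}.$$

As $z\uparrow1$, the weight $\sin t\,(1-z\sin^2t)^{-1/2}$ has total mass $z^{-1/2}\operatorname{artanh}\sqrt z\sim\frac12\log\frac1{1-z}$, and it stays bounded away from $t=\frac\pi2$. The other factor tends to $\frac12$ as $(z,t)\to(1,\frac\pi2)$. Thus $F'(z)\sim-\frac1{12\pi}\log\frac1{1-z}$. Since $z'(\frac12)=9$,

$$\kappa'(\tfrac12-\varepsilon)\sim-\frac{\sqrt6}{12\pi}\log\frac1\varepsilon.$$

Integrating in $\varepsilon$ gives (1). $\square$

**Remark (other weights).** It is noted in [EPR] that $l^{-s}$ may be perturbed by a lower-order symbol. The present proof allows any weights $d_l\,l^{-s}$ with $d_l>0$ and $d_l\to1$.

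For $a\le1$, Lemma 1 is unchanged, because the terms of $G_a$ are positive semidefinite and each fixed term is $O(1)=o(n_a)$. For $a>1$, replace $\zeta(a)$ and $-b_a\zeta(a)$ by $\sum d_l^2l^{-a}$ and $\sum(-1)^ld_l^2l^{-a}$. We still have $|b_a|<1$, so Section 4 applies. All five growth rates persist, and for $s\le\frac32$ the constants do not depend on $(d_l)$.
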